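\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\newtheorem*{mr}{Main Result}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\D}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sJ}{\mathsf J}
\newcommand{\w}{\mathbf w}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Quantum Sheaf Cohomology for Monad Bundles]{Quantum Sheaf Cohomology for Monad Bundles on Toric Complete Intersections}
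\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct the quantum sheaf cohomology ring of an anomaly-free monad bundle of any rank on a smooth complete intersection in a smooth projective toric variety. The ring is the cohomology of an instanton differential on the full polymology. Over the Novikov field it is a Frobenius algebra, whose trace is the sum over the moduli spaces of the linear sigma model. For Calabi--Yau models satisfying a nefness condition, the correlators are rational functions and the ring is invariant under toric flops. This proves the existence predicted by Adams, Distler and Ernebjerg for abelian linear models on such varieties.
\end{abstract}
\maketitle

\section{Introduction}

Quantum sheaf cohomology (QSC) is the ring that physicists attach to a heterotic sigma model by the $A/2$ twist. The main source of such models is Witten's gauged linear sigma model (GLSM) \cite{W}. In a geometric phase, a GLSM with $(2,2)$ supersymmetry describes a projective manifold $X$ together with its tangent bundle. With only $(0,2)$ supersymmetry, the tangent bundle is replaced by the cohomology $\E$ of a monad. This bundle is \emph{omalous}: $\det\E^\vee\cong\omega_X$ and $\mathrm{ch}_2(\E)=\mathrm{ch}_2(T_X)$. QSC should be a quantum version of the ring $\bigoplus H^g(X,\wedge^\ell\E^\vee)$.

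The $(2,2)$ case is well understood. The ring and its instanton sums were described by Batyrev \cite{Bat} and Morrison--Plesser \cite{MP}. For Calabi--Yau hypersurfaces the sums are rational functions, by the toric residue mirror theorem of Szenes--Vergne \cite{SV} and Borisov \cite{Bor3}.

In the $(0,2)$ case, Katz and Sharpe \cite{KS} proposed how to define the instanton contributions. Donagi, Guffin, Katz and Sharpe \cite{DGKS} constructed the ring when $X$ is toric and $\E$ comes from a deformed Euler sequence. Lu \cite{Lu} proved a summation formula for its correlators, for small deformations over nef-Fano toric varieties. Physical methods also compute correlators of ambient classes for deformed tangent bundles on complete intersections and Grassmannians \cite{MM,CGJS,GLS}. The models of most interest in string theory lie outside this range \cite{DK}. There $X$ is a Calabi--Yau threefold, $\E$ has rank $3$, $4$ or $5$ and need not deform to $T_X$, and the cohomology need not come from the ambient space.

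Adams, Distler and Ernebjerg \cite{ADE} argued on physical grounds that the ring exists for such bundles too. Guffin \cite{Guf} records this as a conjecture, for rank less than $8$.

\begin{con}\label{conj}
An omalous bundle $\E$ on $X$ has a quantum sheaf cohomology ring. It is a Frobenius algebra whose classical limit is $\bigoplus H^g(X,\wedge^\ell\E^\vee)$ and whose trace is given by the instanton sums.
\end{con}

In this paper we prove the linear sigma model version of Conjecture \ref{conj}, in every rank. We take $X$ to be a smooth complete intersection in a smooth projective toric variety, and $\E$ to be any monad bundle for which the gauge anomalies cancel. We show the following; the precise statement is in Section \ref{main}.
\begin{enumerate}
\item Instantons define a differential on $\bigoplus H^g(X,\wedge^\ell\E^\vee)[[q]]$, whose cohomology is an associative supercommutative algebra.
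\item Over the Novikov field this is a Frobenius algebra. Its trace is the sum of residues over the GLSM moduli spaces.
\item For Calabi--Yau models with a nefness condition, the algebra and its trace are defined over the field of rational functions in $q$. The algebra does not depend on the geometric phase.
\end{enumerate}
The differential is a necessary amendment to the formulation in \cite{Guf}, where the ring is a free module. We give a rank $4$ bundle on a Calabi--Yau threefold for which it is nonzero.

Our construction builds on Borisov's lattice vertex algebras for $(2,2)$ mirror symmetry \cite{Bor1}. Malikov and Schechtman \cite{MS} used them to recover the quantum cohomology of toric varieties. Borisov and Kaufmann \cite{BK} extended them to deformations of the tangent bundle of the quintic and computed the classical limit. Borisov \cite{Bor2} suggested that the corrections to this limit should be the instanton corrections. We work in Cox coordinates, with the bosonization of Friedan, Martinec and Shenker \cite{FMS}, which allows arbitrary fermions. Its screening operator is a Cousin differential, as observed by Frenkel, Losev and Nekrasov \cite{FLN}; see also \cite{KV}. We use this to construct the trace and identify it with the instanton sum. The idea that the ring is the weight zero part of a chiral algebra without negative weights is taken from \cite{ADE}.

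The paper is organized as follows.

Section \ref{prelim} describes the linear models and the associated vertex algebra. In Section \ref{classical} we recover the classical ring from it.

In Section \ref{product} we construct the differential and the quantum product.

In Section \ref{correlators} we define the correlators in each degree, assemble them into a trace, and prove that the trace is nondegenerate.

Section \ref{CY} treats Calabi--Yau models. It uses a cellular resolution of the kind introduced in \cite{BS,HHL}.

In Section \ref{main} we state and prove the main result, compare it with \cite{DGKS,Lu}, and give the example with nonzero differential.

\section{Preliminaries}\label{prelim}

\subsection{The basic setting}
Let $Y=U/T$ be a smooth projective toric variety over $\C$ with fan $\Sigma$, in its Cox presentation \cite{CLS}. The torus $T$ has character lattice $\Pic Y$ and cocharacter lattice $\Gamma=H_2(Y,\Z)$. The coordinate $x_\rho$, $\rho\in\Sigma(1)$, has degree $D_\rho$. We identify a cone with its set of rays.

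\begin{defn}
A \emph{linear model} on $Y$ consists of the following data.

(a) Homogeneous polynomials $G_s$ of degrees $d_s$, which cut out transversally a connected subvariety $X\subset Y$ of dimension $n$.

(b) Matrices of homogeneous polynomials
\[
A=\bigoplus_\mu\OO(a_\mu)\xrightarrow{\ E\ }B=\bigoplus_j\OO(b_j)\xrightarrow{\ J\ }C=\bigoplus_l\OO(c_l),
\]
with $JE=\sum_sG_sR_s$ for some homogeneous polynomial matrices $R_s$. At every point of $X$, the map $E$ is injective and $J$ is surjective.

We require the anomaly conditions
\begin{align}
\sum D_\rho-\sum d_s&=\sum b_j-\sum a_\mu-\sum c_l&&\text{in }\Pic Y,\label{an1}\\
\sum D_\rho^2-\sum d_s^2&=\sum b_j^2-\sum a_\mu^2-\sum c_l^2&&\text{in }\mathrm{Sym}^2\Pic Y.\label{an2}
\end{align}
\end{defn}

The bundle $\E=\ker J/\operatorname{im}E$ on $X$ is then omalous. We write $n'$ for its rank and $\mathbf c$ for the class (\ref{an1}).

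\subsection{The polymology}
The \emph{polymology} is the algebra
\[
H^*_\E(X)=\bigoplus_{\ell,g}H^g(X,\wedge^\ell\E^\vee),
\]
graded by the bidegree $(\ell,g)$. Its part of bidegree $(n',n)$ is a line, and the cup product pairing into this line is perfect by Serre duality.

We introduce even variables $x,\sigma,p$ and odd variables $\psi,\eta$, with the following gradings.
\[
\begin{array}{c|ccc|cc}
&x_\rho&\sigma_\mu&p_l&\psi_j&\eta_s\\\hline
\text{charge }w&D_\rho&a_\mu&-c_l&b_j&d_s\\
\text{weight }h&0&0&1&0&0\\
(\ell,g)&(0,0)&(1,1)&(-1,1)&(1,0)&(0,-1)
\end{array}
\]
Let $\pi_l$ be an even variable with charge and bidegree opposite to those of $p_l$. Let $\mathcal A$ be the sheaf on $Y$ of charge zero elements of $\OO_U[\sigma,\pi,\psi,\eta]$, with the derivation
\[
Q\eta=G,\qquad Q\psi=E\sigma,\qquad Q\pi=\Theta:=J\psi-\textstyle\sum_sR_s\sigma\,\eta_s .
\]

\begin{lem}\label{koszul}
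The cohomology of $\mathcal A$ is $\wedge^*\E^\vee$, placed in $g=0$. Hence the hypercohomology ring of $\mathcal A$ is $H^*_\E(X)$.
\end{lem}
\begin{proof}
Off $X$ some $G_s=Q\eta_s$ is invertible, so $\mathcal A$ is acyclic there. Near a point of $X$ choose frames in which $\psi=(\psi',\psi'',\psi''')$, $E=(1,0,0)^t$ and $J=(\sum G_sR_s,1,0)$. Then
\begin{equation}\label{frames}
Q\psi'=\sigma,\qquad Q\psi''=Q\psi'''=0,\qquad\Theta=\psi''+Q\big(\textstyle\sum R_s\eta_s\psi'\big).
\end{equation}
So the pairs $(\psi',\sigma)$ and $(\pi-\sum R_s\eta_s\psi',\psi'')$ are contractible. What remains is the Koszul complex of $G$ tensored with the exterior algebra on $\psi'''$, which is a frame of $\E^\vee$.
\end{proof}

\subsection{The fields of the linear model}
Write $\phi_i$, $i\in I=\Sigma(1)\sqcup I'$, for the variables $x,\sigma,p$, where $I'$ indexes $\sigma$ and $p$. Write $\chi_\alpha$ for the variables $\psi,\eta$. Define polynomials $\sE_\alpha(\phi)$ and $\sJ_\alpha(\phi)$ by
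\[
\sE_\psi=E\sigma,\quad\sJ_\psi=pJ,\qquad\sE_{\eta_s}=G_s,\quad\sJ_{\eta_s}=-pR_s\sigma .
\]
Then $\sum\sE_\alpha\sJ_\alpha=0$, and
\begin{equation}\label{vacua}
x\in U,\quad\sE(\phi)=\sJ(\phi)=0\quad\Longrightarrow\quad\sigma=p=0.
\end{equation}
The anomaly conditions become
\begin{equation}\label{anomaly}
\sum_i(1-2h_i)w_i=\sum_\alpha w_\alpha,\qquad\sum_iw_i^2=\sum_\alpha w_\alpha^2 .
\end{equation}
For $\beta\in\Gamma$ put $\w(\beta)=(w_i\cdot\beta)_{i\in I}\in\Z^I$.

We expand the fields in modes:
\[
\phi_i(z)=\sum\phi_{i,m}z^m,\qquad\chi_\alpha(z)=\sum\chi_{\alpha,m}z^m,\qquad\chi^*_\alpha(z)=\sum\chi^*_{\alpha,m}z^{-m-1}.
\]
The $\phi_{i,m}$ commute. The odd modes generate a Clifford algebra in which $\chi^*_{\alpha,m}$ is dual to $\chi_{\alpha,m}$. Let $\F$ be its Fock module. For $\nu=(\nu_\alpha)$, let $\xi_\nu\in\F$ be the basis vector killed by $\chi_{\alpha,m}$ for $m<\nu_\alpha$ and by $\chi^*_{\alpha,m}$ for $m\ge\nu_\alpha$. The vacuum is $\xi_0$. We write $\xi_{\mathbf 1}$ when all $\nu_\alpha=1$.

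Let $M$ be a module over the $\phi_{i,m}$ in which each vector is killed by all modes with $m\ll0$. Then $M\otimes\F$ has the differential
\begin{equation}\label{Q}
Q=\sum_{\alpha,m}\big(\sE_{\alpha,m}\,\chi^*_{\alpha,m}+\sJ_{\alpha,-m-1}\,\chi_{\alpha,m}\big).
\end{equation}
Here $\sE_{\alpha,m}$ is the coefficient of $z^m$ in $\sE_\alpha(\phi(z))$, and similarly for $\sJ$. We have $Q^2=\Res\sum\sE_\alpha(z)\sJ_\alpha(z)=0$.

\subsection{A lattice vertex algebra}\label{lattice}
Let $L$ be the lattice with orthogonal basis $u_i,v_i,f_\alpha$, where $u_i^2=f_\alpha^2=1$ and $v_i^2=-1$. Let $\mathbb V$ be its vertex superalgebra \cite{Kac}. Put
\[
\phi_i(z)=e^{u_i+v_i}(z),\quad\chi_\alpha(z)=e^{f_\alpha}(z),\quad\chi^*_\alpha(z)=e^{-f_\alpha}(z),\quad S_i=\Res e^{u_i}(z).
\]
The Fock space of momentum $\lambda\in L$ is given the \emph{order} $k\in\Z^I$, where $k_i=(\lambda,u_i+v_i)$. The part of $\mathbb V$ of order $k$ is a tensor product $\bigotimes_i\Pi_{k_i}\otimes\F$, with one factor for each $i$.

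We recall the structure of one factor, omitting the index $i$. Put $\Delta_m=\C[\phi_m^{\pm1}]/\C[\phi_m]$. Infinite tensor products of these modules are taken with respect to the vectors $\phi_m^{-1}$.

\begin{prop}[{\cite{FMS}; see \cite[\S7]{Fr}, \cite[Theorem 2.13]{AW}}]\label{fms}
As a module over the modes of $\phi$,
\[
\Pi_k=\bigotimes_{m<k}\Delta_m\otimes\C[\phi_k^{\pm1}]\otimes\C[\phi_m:m>k].
\]
Up to sign, $e^{-kv}$ is the vector $|k\rangle=\bigotimes_{m<k}\phi_m^{-1}\otimes1\otimes1$, and $S:\Pi_k\to\Pi_{k+1}$ is the projection $\C[\phi_k^{\pm1}]\to\Delta_k$ followed by localization at $\phi_{k+1}$. Its kernel $M_k$ consists of the vectors without negative powers of $\phi_k$, and $M_0$ is the $\beta\gamma$ vertex algebra.
\end{prop}

The references state that $\Pi_0$ is the localization of $M_0=\ker S$ at $\phi_0$. The other $\Pi_k$ are its translates by $e^{-kv}$. The formula for $S$ follows because $Se^{-u-v}=\pm e^{-v}$ and $\Pi_k/M_k$ is simple over the Weyl algebra of modes.

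We use three more gradings of $\mathbb V$. The \emph{charge} and the \emph{bidegree} are linear functions of the momentum. They are given by the table on $u_i+v_i$ and $f_\alpha$, and $u_i$ has charge $0$ and bidegree $(0,1)$. The \emph{weight} is the usual conformal weight, shifted by a linear function of the momentum so that $e^{u_i}$, $\phi_i$, $\chi_\alpha$ have weights $1$, $h_i$, $0$. Thus $\phi_{i,m}$ has weight $m+h_i$ and $\chi_{\alpha,m}$ has weight $m$. The parity is $\ell+g$.

The operator
\[
\D=Q+\sum_iS_i
\]
is the residue of an odd field, so it is a derivation of $\mathbb V$. Its summands anticommute and square to zero, so $\D^2=0$. It preserves charge and weight and has bidegree $(0,1)$. The part $Q$ preserves the order, and $S_i$ adds to it the basis vector $\epsilon_i$.

Let $V\subset\mathbb V$ be the part of charge zero. Call $P\subset\Z^I$ an \emph{upper set} if $P+\Z^I_{\ge0}=P$. If $P$ is a difference of two upper sets, the vectors with order in $P$ form a subquotient complex $V(P)$. Its weight zero part is $V(P)_0$.

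The anomaly conditions enter through the vectors
\[
\beta^*=-\sum_i(w_i\cdot\beta)v_i+\sum_\alpha(w_\alpha\cdot\beta)f_\alpha\in L,\qquad\beta\in\Gamma.
\]

\begin{lem}\label{shift}
Multiplication by $e^{\beta^*}$ in the twisted group algebra of $L$ defines, after a choice of signs, an action $\beta\mapsto q^\beta$ of $\Gamma$ on $V$. It commutes with $\D$ and preserves weights. The operator $q^\beta$ shifts the order by $\w(\beta)$ and the bidegree by $(\mathbf c\cdot\beta,\mathbf c\cdot\beta)$.
\end{lem}
\begin{proof}
The product $(\lambda,\beta^*)$ is the charge of $\lambda$ evaluated on $\beta$. By (\ref{anomaly}) the $\beta^*$ are isotropic and mutually orthogonal. So they have charge zero, the $e^{\beta^*}$ commute, and we may choose them multiplicatively in $\beta$. The field defining $\D$ is a combination of fields $e^\lambda(z)$ of charge zero, and these commute with $q^\beta$.

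The weights of $e^{-kv_i}$ and $e^{\nu f_\alpha}$ are $-k^2/2+k(1/2-h_i)$ and $(\nu^2-\nu)/2$. Hence $e^{\beta^*}$ has weight zero by (\ref{anomaly}), and $q^\beta$ preserves weights on $V$. The shifts are read off from the table, using $-v_i=u_i-(u_i+v_i)$.
\end{proof}

\section{The classical limit}\label{classical}

\subsection{The classical complex}
Define
\begin{gather*}
\Omega=\big\{k\in\Z^I:\{\rho:k_\rho>0\}\text{ is a cone of }\Sigma\big\},\\
K_0=\{k\in\Omega:k_\rho\ge0\text{ for all }\rho\in\Sigma(1)\},\qquad K_0^+=\Omega\cap\Z^I_{\ge0}.
\end{gather*}
The complex $V(K_0)$ is a differential vertex algebra, being the quotient of $V(\{k:\text{all }k_\rho\ge0\})$ by an ideal. The same holds for $V(K_0^+)$.

\begin{thm}\label{classicalthm}
The cohomology of $V(K_0)$ vanishes in negative weights. In weight zero, with the product $a_{(-1)}b$, it is isomorphic to $H^*_\E(X)$ as a bigraded algebra.
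\end{thm}

\subsection{Preparatory results}

\begin{lem}\label{conv}
Let $N=\bigoplus_{s\ge s_0}N^s$ have a differential $S+Q$, where $S$ raises $s$ by one and $Q$ preserves $s$. If $S$ is exact, so is $S+Q$.
\end{lem}
\begin{proof}
The top component of a cocycle is $S$-closed. So we can lower its top degree by subtracting a coboundary, and the process terminates.
\end{proof}

In particular, suppose that the orders in a complex are bounded below, and that its cohomology for $\sum S_i$ lies in the lowest order. Then the inclusion of that cohomology, with the differential $Q$, is a quasi-isomorphism.

\begin{lem}\label{massive}
Fix integers $k^1_i$ for $i\in I'$. The inclusion into $V(K_0)$ of the subcomplex where $k_i\ge k_i^1$ for all $i\in I'$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
The quotient is the union of its subcomplexes where all $k_i\ge-N$. Filter such a subcomplex by the set $\{\rho:k_\rho>0\}$ and the numbers $\min(k_i,k_i^1)$, $i\in I'$. The filtration is finite. On each graded piece the set is a fixed cone $\tau$, and $k_i$ is constant for some $i\in I'$.

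The differential of this piece involves neither $S_i$ nor the $S_\rho$ with $\rho\notin\tau$. So it commutes with the fields $\phi_i(z)^{-1}=\pm e^{-u_i-v_i}(z)$ and $x_\rho(z)^{-1}$, $\rho\notin\tau$, which preserve the order. By (\ref{vacua}) and the Nullstellensatz,
\[
1=\sum_\alpha(F_\alpha\sE_\alpha+F'_\alpha\sJ_\alpha)
\]
for some $F_\alpha,F'_\alpha\in\C[\phi][\phi_i^{-1},x_\rho^{-1}:\rho\notin\tau]$. We may take them homogeneous for the charge. The constant term of $\sum(F_\alpha(z)\chi_\alpha(z)+F'_\alpha(z)\chi_\alpha^*(z))$ is then a contracting homotopy.
\end{proof}

\subsection{Proof of Theorem \ref{classicalthm}}
By Lemma \ref{massive} we may replace $K_0$ by $K_0^+$. For a cone $\tau$, let $V_\tau$ be the quotient of $V(K_0^+)$ where $k_\rho=0$ for $\rho\notin\tau$. Form the \v Cech complex of the $V_\tau$ for the cover of $Y$ by its maximal affine toric charts. In each order it is the cochain complex of a simplex, tensored with the part of $V$ of that order. So it is a finite resolution of $V(K_0^+)$.

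By Proposition \ref{fms} and Lemma \ref{conv}, $V_\tau$ is quasi-isomorphic to its vertex subalgebra of charge zero vectors in
\[
\bigotimes_{\rho\notin\tau}\Pi_0\otimes\bigotimes_{\text{other }i}M_0\otimes\F .
\]
This subalgebra has no negative weights. Its weight zero part is generated by the zero modes of $x,\sigma,\psi,\eta$, the inverses of $x_{\rho,0}$ for $\rho\notin\tau$, and $\pi_l=-\partial/\partial p_{l,-1}$. These fields supercommute, so $a_{(-1)}b$ is the ordinary product.

Modes of negative weight kill the weight zero part. Hence $Q$ acts on it through modes of weight zero alone, and is the derivation of Lemma \ref{koszul}. So we have obtained the sections of $\mathcal A$ on the chart of $\tau$. All the maps are compatible with the \v Cech cup product, and the theorem follows from Lemma \ref{koszul}.\qed

\section{The quantum product}\label{product}

\subsection{The Mori cone}
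Let $\NE\subset\Gamma$ be the set of lattice points of the Mori cone of $Y$. Since $\Sigma$ is smooth and complete, every $k\in\Z^I$ is uniquely of the form
\[
k=k^0+\w(\beta(k)),\qquad k^0\in K_0,\quad\beta(k)\in\Gamma .
\]
Indeed, the sum of the ray generators with coefficients $k_\rho$ lies in the relative interior of a unique cone. Therefore $V=\bigoplus_\beta q^\beta V(K_0)$ as a vector space.

\begin{lem}\label{mori}
(a) Let $\beta\in\Gamma_{\mathbb R}$ satisfy $D_\rho\cdot\beta\le k_\rho$ for all $\rho$. Then $\beta(k)-\beta$ lies in the Mori cone.

(b) The classes $\beta(k+k')-\beta(k)-\beta(k')$ and $\beta(k+\epsilon_i)-\beta(k)$ lie in $\NE$.

(c) If $k\in\Omega$, then $-\beta(k)\in\NE$.
\end{lem}
\begin{proof}
For each maximal cone $\tau$, every nef class is a nonnegative combination of the $D_\rho$ with $\rho\notin\tau$ \cite[\S6.1]{CLS}. So a class $\gamma$ with $D_\rho\cdot\gamma\ge0$ for all $\rho\notin\tau$ lies in the Mori cone.

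For (a), choose $\tau$ containing $\{\rho:k^0_\rho>0\}$. Then $D_\rho\cdot\beta(k)=k_\rho\ge D_\rho\cdot\beta$ for $\rho\notin\tau$. Part (b) follows from (a), because $D_\rho\cdot\beta(k)\le k_\rho$ for all $\rho$. For (c), choose $\tau$ containing $\{\rho:k_\rho>0\}$. Then $D_\rho\cdot\beta(k)\le k_\rho\le0$ for $\rho\notin\tau$.
\end{proof}

Let $\Lambda=\C[[\NE]]$. Fix a real ample class $\theta$ that is injective on $\Gamma$. Let $\Lambda_\theta\supset\Lambda$ be the \emph{Novikov field} of series $\sum_{\beta\in\Gamma}n_\beta q^\beta$ that have finitely many terms with $\theta\cdot\beta<t$, for each $t$. Let $F^tV$ be the span of the vectors with $\theta\cdot\beta(k)\ge t$. By Lemma \ref{mori}(b), this filtration is compatible with $\D$ and with all the products $a_{(j)}b$.

\subsection{The instanton differential}
In each weight, let $\widehat V$ consist of the series $\sum_{\beta\in\NE}q^\beta a_\beta$ with $a_\beta\in V(K_0)$. Let $\widehat V_\theta$ consist of the series whose support is allowed in $\Lambda_\theta$. On both spaces
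\[
\D=\D_0+\D',\qquad\D'=\sum_{\beta\in\NE\setminus0}q^\beta\D_\beta,
\]
where $\D_0$ is the differential of $V(K_0)$.

\begin{defn}
The \emph{quantum sheaf cohomology} $QH^*_\E(X)$ of the linear model is the cohomology of $\widehat V$ in weight zero.
\end{defn}

Choose a homogeneous contraction of $V(K_0)$ onto its cohomology, with inclusion $\mathsf i$, projection $\mathsf p$ and homotopy $\mathsf h$, so that $\mathsf{ip}-1=[\D_0,\mathsf h]$. The perturbation lemma \cite{Cr} applies whenever $1-\D'\mathsf h$ is invertible. It gives a contraction of the perturbed complex onto the same space, with the differential
\[
\partial=\mathsf p(1-\D'\mathsf h)^{-1}\D'\mathsf i .
\]
The new maps are similar geometric series. These converge in our case, since $\D'$ raises the filtration by a fixed positive amount. Theorem \ref{classicalthm} therefore gives the following.

\begin{prop}\label{hpl}
In negative weights, $\widehat V$ and $\widehat V_\theta$ are contractible. In weight zero they are homotopy equivalent to $(H^*_\E(X)\otimes\Lambda,\partial)$ and $(H^*_\E(X)\otimes\Lambda_\theta,\partial)$. All the maps are linear over the coefficient ring and preserve the filtration.
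\end{prop}

In particular the weight zero cohomology of $\widehat V_\theta$ is $QH_\theta:=QH^*_\E(X)\otimes_\Lambda\Lambda_\theta$.

\subsection{Associativity}

\begin{thm}\label{algebra}
The product $a*b=a_{(-1)}b$ makes $QH^*_\E(X)$ and $QH_\theta$ into unital, associative, supercommutative algebras over $\Lambda$ and $\Lambda_\theta$.
\end{thm}
\begin{proof}
The product descends to cohomology because $\D$ is a derivation. Write $L_{-1}$ for the translation operator. The following identities hold in any vertex superalgebra \cite[Chapter 4]{Kac}, and they extend to the completions by continuity:
\begin{gather*}
a_{(-1)}b-(-1)^{|a||b|}b_{(-1)}a=\sum_{j\ge0}\frac{(-1)^j}{(j+1)!}L_{-1}^{j+1}(a_{(j)}b),\\
(a_{(-1)}b)_{(-1)}c-a_{(-1)}(b_{(-1)}c)=\sum_{j\ge0}\big(a_{(-j-2)}b_{(j)}c\pm b_{(-j-2)}a_{(j)}c\big).
\end{gather*}
Let $a,b,c$ be cocycles of weight zero. For $j\ge0$, the elements $a_{(j)}b$, $b_{(j)}c$, $a_{(j)}c$ are cocycles of weight $-j-1$, and they tend to zero as $j\to\infty$. By Proposition \ref{hpl} they are coboundaries of elements that tend to zero. So both right hand sides are coboundaries.

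It remains to check linearity. On $V$, the formula for a lattice vertex operator gives
\[
(e^{\beta^*})_{(-1)}=q^\beta\Big(1+\sum_{j\ge1}A_jB_j\Big).
\]
Here $A_j$ and $B_j$ are polynomials, of weights $j$ and $-j$, in the Heisenberg modes of $\beta^*$. They commute with $\D$ and preserve the order. For a cocycle $a$ of weight zero, each $B_ja$ is a coboundary, with a primitive in the same filtration level as $a$. So multiplication by the class of $\sum n_\beta e^{\beta^*}$ is the action of $\sum n_\beta q^\beta$. Bilinearity now follows from associativity and commutativity.
\end{proof}

\textbf{Remark:} The same proof applies to the associated graded algebra $\operatorname{gr}V$. It shows that the weight zero cohomology of $\operatorname{gr}V$ is $H^*_\E(X)\otimes\C[\Gamma]$, with the $\C[\Gamma]$-bilinear cup product.

\section{The quantum correlators}\label{correlators}

\subsection{The correlators of a given degree}\label{degree}
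The definitions in this subsection are geometric and do not use the vertex algebra.

For $k\in\Z^I$ let $\A_k=\operatorname{Spec}\C[\phi_{i,m}:m\ge k_i]$. This is the space of Laurent series with $\phi_i(z)=O(z^{k_i})$. Let $\A_k^\circ$ be the union of the finitely many principal open sets
\begin{equation}\label{cover}
\{x_{\rho,m_\rho}\ne0\text{ for all }\rho\notin\tau\},\qquad\tau\text{ a maximal cone},\quad k_\rho\le m_\rho\le0 .
\end{equation}
Let $\cF_k=\OO_{\A_k}|k\rangle\otimes\F$, with the differential (\ref{Q}). The generator $|k\rangle$ has charge $-\sum k_iw_i$. We regard $\cF_k$ as a $\Z/2$-graded complex, and compute its hypercohomology by finite \v Cech complexes. Let $\HH_k$ be the charge zero part of its hypercohomology on $\A_k^\circ$.

The subspace $\A_k\subset\A_{k-\epsilon_i}$ is cut out by $\varphi=\phi_{i,k_i-1}$. The exact sequence
\begin{equation}\label{ses}
0\to\cF_{k-\epsilon_i}\to\varphi^{-1}\cF_{k-\epsilon_i}\to\cF_k\to0
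\end{equation}
has a connecting map $\delta_i:\HH_k\to\HH_{k-\epsilon_i}$. Suppose that $\varphi$ does not occur in (\ref{cover}). Then $\delta_i$ regards a cocycle as independent of $\varphi$ and applies the operator
\begin{equation}\label{delta}
(Q-Q|_{\varphi=0})/\varphi .
\end{equation}

Call $k$ \emph{admissible} if $k_i\le1-2h_i$ for all $i$. In this case let $W_k\subset\A_k$ be the finite-dimensional subspace where $\phi_{i,m}=0$ for $m>-2h_i$. It consists of the $\phi_i(z)(dz)^{h_i}$ that are regular at $z=\infty$. The torus $T$ acts freely on $W_k\cap\A_k^\circ$. The quotient $Z_k$ is a vector bundle over a smooth projective toric variety $Y_k$, possibly empty. The modes of $x$ are homogeneous coordinates on $Y_k$, and the modes of $\sigma$ and $p$ are fibre coordinates.

The restriction of $\cF_k$ to $Z_k$ has two properties.

First, it is acyclic off $Y_k$. Indeed, it is contractible wherever some $\sE_{\alpha,m}$ or $\sJ_{\alpha,m}$ is invertible. If all of these vanish at a point of $Z_k$, then (\ref{vacua}) applies for general $z$ and gives $\sigma(z)=p(z)=0$.

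Second, on $W_k$ we have $\sE_{\alpha,m}=0$ for $m>0$ and $\sJ_{\alpha,m}=0$ for $m>-2$. So the coefficient of $\xi_{\mathbf 1}$ vanishes on the image of $Q$. By (\ref{anomaly}), $f|k\rangle\otimes\xi_{\mathbf 1}$ has charge zero exactly when the top form $f\bigwedge d\phi_{i,m}$ on $W_k$ is $T$-invariant. So this coefficient defines a map of complexes $\cF_k|_{Z_k}\to\omega_{Z_k}$.

Since $Y_k$ is compact, we can apply the Serre trace \cite{Ha} and obtain
\[
\Res_k:\HH_k\to H^*(Z_k,\cF_k)=H^*_{Y_k}(Z_k,\cF_k)\to H^{\dim Z_k}_{Y_k}(Z_k,\omega_{Z_k})\to\C .
\]

An \emph{observable} is a $Q$-closed element $O\in\C[x,\sigma,\psi,\eta]$ of charge zero. For example, if $A$ is trivial, every polynomial in $\sigma$ is an observable. Given $\beta\in\Gamma$, put $k=-\w(\beta)$ and $\nu_\alpha=-w_\alpha\cdot\beta$. Evaluate $O$ on the leading modes $\phi_{i,k_i}$ and $\chi_{\alpha,\nu_\alpha}$, and apply the result to $|k\rangle\otimes\xi_\nu$. This gives a cocycle $O_\beta$ of $\cF_k$.

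Let $k_i^+=\min(k_i,1-2h_i)$ and $\mathcal L_i=\OO_{\PP^1}(w_i\cdot\beta)\otimes\omega_{\PP^1}^{h_i}$. Then
\[
W_{k^+}=\bigoplus_iH^0(\PP^1,\mathcal L_i),\qquad k_i-k_i^+=h^1(\PP^1,\mathcal L_i).
\]

\begin{defn}
The \emph{correlator of degree $\beta$} is
\[
\langle O\rangle_\beta=\Res_{k^+}\Big(\prod_i\delta_i^{\,h^1(\mathcal L_i)}\,O_\beta\Big).
\]
\end{defn}

\textbf{Remarks:}

(a) The variety $Y_{k^+}$ is the GLSM moduli space of degree $\beta$ in \cite{MP}. The maps $\delta_i$, one for each obstruction, are the four-Fermi terms. Since $Q$ is linear in $p$, those for $p_l$ multiply by the modes $\Theta_{l,m}$ with $-c_l\cdot\beta\le m\le0$. For the relation with \cite{DGKS}, see Section \ref{examples}.

(b) The orderings of the variables and of the maps $\delta_i$ affect $\langle\,\cdot\,\rangle_\beta$ by a sign that depends only on $\beta$. We fix this sign so that (\ref{coefficient}) below holds.

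\subsection{The trace}
Let $V^k\subset V$ be the subcomplex killed by all $\phi_{i,m}$ with $m<k_i$. Let $V^k(\Omega)$ be its image in the quotient complex $V(\Omega)$. These subcomplexes exhaust $V(\Omega)$.

\begin{lem}\label{cousin}
There are isomorphisms $H^*(V^k(\Omega))\cong\HH_k$, under which the inclusion $V^k(\Omega)\subset V^{k-\epsilon_i}(\Omega)$ induces $\pm\delta_i$. The same holds for $V^k$, with $\A_k$ in place of $\A_k^\circ$.
\end{lem}
\begin{proof}
We work with all charges and take charge zero at the end. The part of $V^k$ of order $k'$ vanishes unless $k'\ge k$, and it is a module over $\OO(\A_k)$. By Proposition \ref{fms}, the associated sheaves, with the differential $\sum S_i$, form a resolution of $\cF_k$. By Lemma \ref{conv}, this remains a quasi-isomorphism on each affine open set when $Q$ is included.

If $k'\notin\Omega$, then on each set (\ref{cover}) there is a $\rho\notin\tau$ with $k'_\rho>0$. The invertible function $x_{\rho,m_\rho}$ acts locally nilpotently on the term of order $k'$. So this term vanishes on $\A_k^\circ$.

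If $k'\in\Omega$, choose a maximal cone $\tau$ such that $k'_\rho\le0$ for $\rho\notin\tau$. The functions $x_{\rho,k'_\rho}$ with $\rho\notin\tau$ act invertibly, so the term is pushed forward from one of the sets (\ref{cover}). It is therefore its own cohomology on $\A_k^\circ$. This gives the isomorphisms.

Finally, $\varphi^{-1}\cF_{k-\epsilon_i}$ lies in the term of order $k-\epsilon_i$. There it is killed by the $S_j$ with $j\neq i$, and $S_i$ acts on it as the surjection in (\ref{ses}), up to sign. So if $a$ is a cocycle of $\cF_k$ with a lift $\tilde a$, then $\D\tilde a=\pm a+Q\tilde a$. The same computation applies to \v Cech cocycles, and it identifies the inclusion with $\pm\delta_i$.
\end{proof}

\begin{prop}\label{trace0}
There is a linear functional $\tr_0$ on $H^*(V(\Omega)_0)$ that restricts to $\pm\Res_k$ on the weight zero part of $\HH_k$, for every admissible $k$. It is supported in bidegree $(n',n)$, and it is nonzero on the image of $H^*(V(K_0)_0)=H^*_\E(X)$.
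\end{prop}
\begin{proof}
Let $k$ be admissible. Then $\varphi$ is a coordinate on $W_{k-\epsilon_i}$, and it cuts out $W_k$. Restrict (\ref{ses}) to $Z'=Z_{k-\epsilon_i}$ and take the coefficient of $\xi_{\mathbf 1}$. We obtain the adjunction sequence
\[
0\to\omega_{Z'}\to\omega_{Z'}(Z_k)\to\omega_{Z_k}\to0,
\]
whose connecting map is compatible with the traces. Hence $\Res_{k-\epsilon_i}\circ\,\delta_i=\pm\Res_k$. Choose a cofinal sequence of admissible $k$, each obtained from the previous one by lowering one coordinate, and adjust the signs successively. By Lemma \ref{cousin} this defines $\tr_0$.

The maps in the definition of $\Res_k$ are homogeneous, and the Serre trace is invariant under rescaling $\sigma$ and $p$. So each $\Res_k$, and hence $\tr_0$, is supported in a single bidegree. It remains to find a class of bidegree $(n',n)$ in $H^*(V(K_0)_0)$ with nonzero trace.

The map from $\HH_0$ to $H^*(V(\Omega))$ factors through $H^*(V(K_0))$. In weight zero, $\HH_0$ is the hypercohomology of the subcomplex of $\mathcal A$ without $\pi$. That subcomplex has cohomology $\wedge^*(B/A)^\vee$ on $X$. Choose a point of $X$, functions $y_1,\dots,y_n$ on $Y$ restricting to local coordinates on $X$, and frames as in (\ref{frames}). The local cohomology class
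\[
\Big[\frac{\psi'''_1\cdots\psi'''_{n'}}{y_1\cdots y_n}\Big]
\]
at this point defines an element of $\HH_0$ of bidegree $(n',n)$.

To compute its trace we apply $\delta_i$ once for each $p_l$. This makes the order admissible, with $Z_k$ the total space of $A$ over $Y$, and it multiplies the class by $\prod_l\Theta_l$. By (\ref{frames}) we may replace $\Theta_l$ by $\psi''_l$. Locally, the complex of zero modes is the Koszul complex of the regular sequence $(\sigma,G)$, tensored with the exterior algebra on $\psi''$ and $\psi'''$. The projection of this Koszul complex to its top term sends the class of $1$ to the local cohomology class $\pm[1/\prod\sigma_\mu\prod G_s]$. Since $(y,\sigma,G)$ are local coordinates on $Z_k$, the trace is the residue of a unit times
\[
\frac{dy\,d\sigma\,dG}{\prod y_j\prod\sigma_\mu\prod G_s}.
\]
This is nonzero.
\end{proof}

Extend $\tr_0$ from the cocycles to a homogeneous linear functional on $V(\Omega)_0$. By Lemma \ref{mori}(c), an element of $\widehat V_\theta$ has only finitely many components with order in $\Omega$. So $\tr_0$ is defined on $\widehat V_\theta$ in weight zero. Put
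\[
\tr(a)=\sum_{\beta\in\Gamma}\tr_0(q^{-\beta}a)\,q^\beta .
\]
If $a$ has order $k$, Lemma \ref{mori}(c) shows that $\tr(a)\in q^{\beta(k)}\Lambda$. Hence $\tr$ defines a $\Lambda$-linear map $QH^*_\E(X)\to\Lambda$ and a $\Lambda_\theta$-linear map $QH_\theta\to\Lambda_\theta$. These do not depend on how $\tr_0$ was extended.

An observable $O$ is a cocycle of weight zero in $V^0$, and $q^{-\beta}O=\pm O_\beta$. By Lemma \ref{cousin} and Proposition \ref{trace0},
\begin{equation}\label{coefficient}
\tr_0(q^{-\beta}O)=\langle O\rangle_\beta .
\end{equation}

\subsection{Duality}

\begin{thm}\label{frobenius}
The pairing $\tr(a*b)$ on $QH_\theta$ is nondegenerate.
\end{thm}
\begin{proof}
For $a,b\in\widehat V$ of weight zero, put
\[
\Phi(a)(b)=\sum_\beta\tr_0\big(a_{(-1)}q^{-\beta}b\big)\,q^\beta .
\]
If $a$ and $b$ have orders $k$ and $k'$, this lies in $q^{\beta(k)+\beta(k')}\Lambda$ by Lemma \ref{mori}. It is $\Lambda$-linear in $b$ by construction. So $\Phi$ is a filtered chain map from $\widehat V_0$ to the complex $\Hom_\Lambda(\widehat V_0,\Lambda)$ of continuous functionals.

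On the graded piece of degree $\gamma\in\NE$, it is the map from $V(K_0)_0$ to its dual given by
\[
(a_0,b_0)\mapsto\tr_0\big((q^\gamma a_0)_{(-1)}q^{-\gamma}b_0\big).
\]
By the remark after Theorem \ref{algebra}, this induces $\tr_0(a_0\cup b_0)$ on cohomology. That pairing is perfect, by Proposition \ref{trace0} and Serre duality. Both filtrations are complete and are indexed by the discrete set $\theta(\NE)$. So $\Phi$ is a quasi-isomorphism.

By Proposition \ref{hpl}, the target of $\Phi$ is homotopy equivalent to the dual of $(H^*_\E(X)\otimes\Lambda,\partial)$. Its cohomology therefore spans the dual of $QH_\theta$ over $\Lambda_\theta$. For cocycles $a$ and $b$ we have $\Phi(a)(b)=\tr(a*b)$, because the product on $QH_\theta$ is bilinear. So the pairing maps $QH_\theta$ onto its dual. As $QH_\theta$ is finite-dimensional, the pairing is nondegenerate.
\end{proof}

\section{The Calabi--Yau case}\label{CY}

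In this section we assume that
\begin{equation}\label{nef}
\mathbf c=0,\qquad\text{and the classes $-a_\mu$ and $c_l$ are nef on $Y$.}
\end{equation}
Then $q^\beta$ has bidegree zero, and $-w_i$ is nef for $i\in I'$.

\subsection{A finite model}
Given integers $s,s'$, let $k^1\in\Z^I$ have entry $0$ at each $x_\rho$, entry $s$ at each $\sigma_\mu$, and entry $s'$ at each $p_l$. Put
\[
K(s,s')=k^1+\Z^I_{\ge0}+\w(\Gamma),\qquad\mathcal H(s,s')=H^*\big(V(K(s,s'))_0\big).
\]
There is no completion here, and the definition does not involve the fan.

\begin{prop}\label{finite}
In each bidegree, $\mathcal H(s,s')$ is a finitely generated $\C[\Gamma]$-module. The natural map $\mathcal H(s,s')\otimes_{\C[\Gamma]}\Lambda_\theta\to QH_\theta$ is an isomorphism.
\end{prop}
\begin{proof}
\emph{Step 1: the completion.} For $k\in\Z^I$ consider the polyhedron
\[
P_k=\{\beta\in\Gamma_{\mathbb R}:\w(\beta)\le k-k^1\}.
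\]
If $\beta\in P_k$, then $\beta(k)-\beta$ lies in the Mori cone by Lemma \ref{mori}(a). So $\beta(k)\in P_k$ by (\ref{nef}). Thus $P_k$ is nonempty exactly when $k\in K(s,s')$, and then $\theta$ attains its maximum on $P_k$ at $\beta(k)$. Moreover
\begin{equation}\label{decomp}
K(s,s')=\bigsqcup_\beta\big(k^1+K_0^++\w(\beta)\big).
\end{equation}
By Lemma \ref{massive} and the perturbation lemma, the completion of $V(K(s,s'))_0$ with respect to $F^t$ has cohomology $QH_\theta$.

\emph{Step 2: a cellular resolution.} The hyperplanes $w_i\cdot\beta\in\Z$, for $w_i\neq0$, cut $\Gamma_{\mathbb R}$ into bounded convex cells. There are finitely many modulo $\Gamma$. For an open cell $\kappa$, put $k(\kappa)=k^1+\lceil\w(\beta)\rceil$ with $\beta\in\kappa$. Then $k(\kappa)\le k$ exactly when $\kappa\subset P_k$. Form the complex
\[
\mathcal G=\bigoplus_\kappa V\big(k(\kappa)+\Z_{\ge0}^I\big)_0[\dim\kappa],
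\]
whose differential is $\D$ plus the cellular boundary. Let $F^t\mathcal G$ be the sum over the cells contained in $\{\theta\ge t\}$.

In order $k$, the cellular boundary on $F^t\mathcal G$ computes the homology of the union of the cells contained in $P_k\cap\{\theta\ge t\}$. This union is a deformation retract of that convex set. To see this, treat the other cells in order of decreasing dimension, and push out radially from an interior point where $\theta<t$. So the union is contractible if $k\in K(s,s')$ and $\theta\cdot\beta(k)\ge t$, and it is empty otherwise. Hence the augmentation
\[
F^t\mathcal G\to F^tV(K(s,s'))_0
\]
is a quasi-isomorphism for all $t\ge-\infty$. It follows that it is also one after completion.

\emph{Step 3: each cell has finite-dimensional cohomology in each bidegree.} By Lemma \ref{conv}, the summand of $\kappa$ is quasi-isomorphic to the part of charge and weight zero in $\bigotimes_iM_{k(\kappa)_i}\otimes\F$. Pick $\beta\in\kappa$. The bidegrees of $\sigma$ and $p$ are linearly independent. So some combination of the weight, the bidegree and the charge gives $\phi_{i,m}$ the degree
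\[
m-k^1_i-w_i\cdot\beta .
\]
In this grading the polynomial generators $\phi_{i,m}$, $m\ge k(\kappa)_i$, have nonnegative degree. The derivatives $\partial/\partial\phi_{i,m}$, $m<k(\kappa)_i$, have positive degree. Only finitely many of these generators lie below any given degree. The part of $\F$ below any given degree is finite-dimensional, since $\chi_{\alpha,m}$ has degree $m$ plus a constant.

So each graded piece is a finitely generated module over the polynomial ring in the modes of degree zero, of which there is at most one for each $\phi_i$. Fixing $g$ bounds the exponents of $\sigma$ and $p$ in this ring. Fixing the charge then bounds the exponents of $x$, because $Y$ is projective.

\emph{Step 4: conclusion.} Contract each summand of $\mathcal G$ onto its cohomology, equivariantly for $\Gamma$, and treat the cellular boundary as a nilpotent perturbation. We obtain a complex that is free of finite rank over $\C[\Gamma]$ in each bidegree. It is homotopy equivalent to $\mathcal G$ by maps preserving $F^t$. Completing it is the same as tensoring it with $\Lambda_\theta$, which is flat over $\C[\Gamma]$. Steps 1 and 2 finish the proof.
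\end{proof}

\subsection{Rationality}

\begin{lem}\label{polynomial}
If $a\in\mathcal H(1,-1)$, then $\tr(a)$ is a Laurent polynomial.
\end{lem}
\begin{proof}
Represent $a$ by a cocycle in some $V^{k^0}$. Choose $N$ such that $\sum_i(k'_i-k_i^0)\le N$ for all orders $k'$ occurring in it. For $\beta\in\Gamma$, put $k=k^0-\w(\beta)$, and let $b$ be the image of $q^{-\beta}a$ in $V^k(\Omega)$.

By (\ref{decomp}), Lemma \ref{mori}(c) and (\ref{nef}), every $k'\in K(1,-1)\cap\Omega$ satisfies $k'_i\ge1-2h_i$ for $i\in I'$. By Proposition \ref{fms}, the terms of $V^k$ satisfying these inequalities resolve the local cohomology sheaf $\cF'_k$ of $\cF_k$ along the linear subspace
\[
\{\phi_{i,m}=0:i\in I',\ m\le-2h_i\}.
\]
The cocycle $b$ lies in degrees at most $N$ of this resolution. Removing its top component repeatedly, as in Lemma \ref{conv}, we find a cohomologous \v Cech cocycle of $\cF'_k$ with components of \v Cech degree at most $N$.

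Now apply the maps $\delta_i$ that take $k$ to $k^+=(\min(k_i,1-2h_i))_i$. They involve only modes with $m>-2h_i$. So they are given by (\ref{delta}) and preserve the \v Cech degree. Restrict to $Z_{k^+}$ and take the coefficient of $\xi_{\mathbf 1}$. The result is a class in $\bigoplus_{j\le N}H^j(Z_{k^+},\omega')$, where $\omega'$ is the local cohomology sheaf of $\omega_{Z_{k^+}}$ along $Y_{k^+}$.

Up to sign, $\tr_0(b)$ is the Serre trace of the component with $j=\dim Y_{k^+}$. So it vanishes unless $Y_{k^+}$ is nonempty of dimension at most $N$. This bounds all the $D_\rho\cdot\beta$ from above, and hence bounds $\theta\cdot\beta$ from above. A series in $\Lambda_\theta$ with this property is a finite sum.
\end{proof}

Let $\C(q)$ be the fraction field of $\C[\Gamma]$, and put $\mathcal Q=\mathcal H(0,0)\otimes_{\C[\Gamma]}\C(q)$.

\begin{thm}\label{rational}
The space $\mathcal Q$ is a $\C(q)$-algebra whose definition does not involve the fan, and $\mathcal Q\otimes_{\C(q)}\Lambda_\theta\cong QH_\theta$ as algebras. The trace maps $\mathcal Q$ into $\C(q)$.
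\end{thm}
\begin{proof}
The set $K(0,0)$ is a monoid, so $V(K(0,0))$ is a vertex subalgebra of $V$. By Proposition \ref{finite}, the kernel of the multiplicative map $\mathcal H(0,0)\to QH_\theta$ is the torsion submodule. So $a_{(-1)}b$ makes $\mathcal Q$ a $\C(q)$-subalgebra of $QH_\theta$, and the first statement follows.

The inclusions of upper sets give $\C[\Gamma]$-linear maps
\[
\mathcal H(1,-1)\to\mathcal H(0,-1)\leftarrow\mathcal H(0,0).
\]
They become isomorphisms over $\Lambda_\theta$ by Proposition \ref{finite}, hence already over $\C(q)$. So $\mathcal Q$ is spanned over $\C(q)$ by the image of $\mathcal H(1,-1)$, and Lemma \ref{polynomial} applies.
\end{proof}

\section{Quantum sheaf cohomology of a linear model}\label{main}

\subsection{The Main Result}

\begin{mr}
Let $(X,\E)$ be a linear model on a smooth projective toric variety $Y$.

\emph{(1)} There is a differential $\partial=\sum_{\beta\in\NE\setminus0}q^\beta\partial_\beta$ on $H^*_\E(X)\otimes\Lambda$, with
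\[
\partial_\beta:H^g(X,\wedge^\ell\E^\vee)\to H^{g+1-\mathbf c\cdot\beta}(X,\wedge^{\ell-\mathbf c\cdot\beta}\E^\vee),
\]
whose cohomology $QH^*_\E(X)$ is a unital, associative, supercommutative $\Lambda$-algebra. Setting $q=0$ is an algebra homomorphism to $H^*_\E(X)$.

\emph{(2)} There is a trace $\tr:QH^*_\E(X)\to\Lambda$ that makes $QH^*_\E(X)\otimes_\Lambda\Lambda_\theta$ a Frobenius algebra. If $\partial=0$, then $QH^*_\E(X)$ is itself a Frobenius algebra over $\Lambda$. Observables define classes in $QH^*_\E(X)$, and
\begin{equation}\label{sum}
\tr(O_1*\cdots*O_m)=\sum_{\beta\in\NE}\langle O_1\cdots O_m\rangle_\beta\,q^\beta .
\end{equation}

\emph{(3)} Under the Calabi--Yau hypothesis \emph{(\ref{nef})}, the Frobenius algebra in \emph{(2)} is obtained by base change from a Frobenius algebra $\mathcal Q$ over $\C(q)$. In particular, the sums \emph{(\ref{sum})} are expansions of rational functions.

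Let $Y'$ be another smooth projective toric variety with the same graded Cox ring. Suppose that the same polynomials define a linear model $(X',\E')$ on $Y'$ satisfying \emph{(\ref{nef})}. Then $(X',\E')$ has the same bigraded algebra $\mathcal Q$.
\end{mr}

\textbf{Remarks:}

(a) Parts (1) and (2) need no positivity assumption, no bound on the rank, and no relation between $\E$ and $T_X$.

(b) The differential $\partial$ depends on the choice of a contraction. The algebra does not.

(c) In part (3) the algebra $\mathcal Q$ is nonzero. Indeed, the unit is not a coboundary, since there are no classes with $g=-1$.

\subsection{The proof of the Main Result}
Part (1) follows from Proposition \ref{hpl} and Theorem \ref{algebra}. The bidegree of $\partial_\beta$ is given by Lemma \ref{shift}. Setting $q=0$ is induced by the map of vertex algebras $\widehat V\to V(K_0)$, so it is multiplicative by Theorem \ref{classicalthm}.

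The first statement of (2) is Theorem \ref{frobenius}. If $\partial=0$, then $QH^*_\E(X)$ is free over the local ring $\Lambda$. Its pairing is perfect at $q=0$ by Proposition \ref{trace0}, hence perfect. The fields of observables supercommute, so their product $*$ is the ordinary product. Formula (\ref{sum}) is therefore (\ref{coefficient}).

Part (3) is Theorem \ref{rational}, because observables lie in $V(K(0,0))$.\qed

\subsection{Two examples}\label{examples}

\subsubsection*{Deformed Euler sequences}
Let $X=Y$, let $A$ be trivial of rank $\operatorname{rk}\Gamma$, and let $B=\bigoplus\OO(D_\rho)$ and $C=0$. Suppose that $E$ is linear in $x$. Then $E\sigma$ has one square block $M_c(\sigma)$ for each class $c$ among the $D_\rho$. Put $Q_c=\det M_c(\sigma)$, as in \cite{DGKS,Lu}.

The vectors $\lambda_c=\sum_{D_\rho=c}(f_\rho-v_\rho)$ are isotropic and mutually orthogonal, and $\beta^*=\sum_c(c\cdot\beta)\lambda_c$. Apply $\delta_\rho$ to the cocycle $e^{\lambda_c}$ for each $\rho$ of class $c$. By (\ref{delta}) on $\A_k$, each step acts by one column of $M_c(\sigma_0)$ paired with the $\chi^*_{\rho',0}$. So $e^{\lambda_c}$ is cohomologous to $\pm Q_c$. Normalize $e^{\lambda_c}$ to make this sign positive, and normalize $q^\beta$ accordingly. Then in $QH^*_\E(X)$ we have
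\[
\prod_{c\cdot\beta>0}Q_c^{\,c\cdot\beta}=q^\beta\prod_{c\cdot\beta<0}Q_c^{-c\cdot\beta},\qquad\beta\in\NE .
\]
These are the relations of \cite{DGKS}. Here $\partial=0$, because the polymology is concentrated in $\ell=g$.

The same computation shows that the maps $\delta_i$ in the definition of $\langle O\rangle_\beta$ contribute $\pm\prod_cQ_c^{h^1(\OO(c\cdot\beta))}$. This is the four-Fermi term of \cite{DGKS}. The remaining residue is the classical correlator of the induced bundle on the moduli space. So, up to the signs of the summands, (\ref{sum}) is the quantum correlator studied in \cite{Lu}.

\subsubsection*{A nonzero differential}
Let $X\subset\PP^1\times\PP^3$ be a smooth hypersurface $G(x,y)=0$ of bidegree $(2,4)$, where $x=(x_1,x_2)$ are the coordinates of $\PP^1$. Take the monad
\[
\OO\xrightarrow{(0,y)}\OO(1,0)^2\oplus\OO(0,1)^4\xrightarrow{dG}\OO(2,4).
\]
Here $JE=4G$, and the anomaly conditions hold. Let $H_1,H_2$ be the hyperplane classes. The bundle $\E$ has rank $4$, and is the extension of $T_X$ by $\OO$ with class $\pm H_1$.

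The class $\sigma^2$ in the polymology is the image of $H_2^2$ under
\[
H^2(X,\Omega_X^2)\to H^2(X,\wedge^2\E^\vee).
\]
The kernel of this map is $H_1\cdot H^1(X,\Omega^1_X)=\C\,H_1H_2$. Since $H_1H_2^2=4$ and $H_1^2H_2=0$, the class $\sigma^2$ is nonzero.

Now let $k=\epsilon_{x_1}+\epsilon_{x_2}$, and let $\psi_1,\psi_2$ be the fermions of $\OO(1,0)^2$. Put
\[
\zeta=|k\rangle\otimes\psi_{1,0}\psi_{2,0}\,\xi_0 .
\]
Since $\sE_{\psi_1}=\sE_{\psi_2}=0$, we have
\[
\zeta=\pm\D\big(x_{1,0}^{-1}|\epsilon_{x_2}\rangle\otimes\psi_{1,0}\psi_{2,0}\,\xi_0\big).
\]
So $\zeta$ is zero in $QH^*_\E(X)$. On the other hand, applying $\delta_p$ twice lowers $k_p$ to $-2$ and multiplies $\zeta$ by the modes $\Theta_0$ and $\Theta_1$ of $\Theta(z)$.

On these vectors the fields $x(z)$, $\psi_1(z)$, $\psi_2(z)$ are $O(z)$, and the remaining fields in $\Theta$ are regular. Hence $\Theta(z)=-4\sigma(z)\eta(z)+O(z^2)$. The two modes contribute $\pm16\,\sigma_0^2\eta_0\eta_1$. The resulting vector is $\pm16\,q^\beta\sigma^2$, where $\beta$ is the class of the first factor $\PP^1$.

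So $q^\beta\sigma^2=0$ in $QH^*_\E(X)$, although $\sigma^2$ is nonzero at $q=0$. Thus $QH^*_\E(X)$ has torsion in bidegree $(2,2)$, and the instanton differential
\[
H^1(X,\wedge^2\E^\vee)\otimes\Lambda\to H^2(X,\wedge^2\E^\vee)\otimes\Lambda
\]
is nonzero.

\medskip
\textbf{Remark:} As in \cite{DGKS}, the ring constructed here belongs to the linear model, so it may depend on the presentation of $(X,\E)$. We have not treated orbifold ambient spaces or nonabelian gauge groups, and we make no claim about a theory based on stable maps. Such a theory is expected to be related to ours by a $(0,2)$ mirror map, and it would be interesting to find this map.

\end{document}
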